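\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\mathtt{Rev}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Mode Connectivity in Auction Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Revenue is a non-concave function of the parameters of an auction, yet gradient
methods often find excellent menus. Hertrich, Tao and V\'egh supported this
observation with mode connectivity theorems for RochetNet and for affine
maximizer auctions: two menus that are reducible, or sufficiently large, are
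joined by a piecewise linear curve on which little revenue is lost. We give a
short, self-contained proof of these theorems that treats both architectures at
once. For large menus, we do not round the options or pass through reducible
menus. Instead, we reserve one spare neuron for each point of a grid of
valuations. The simpler argument also gives stronger statements: the required
menu size drops to roughly its square root, and reducible menus need three linear
pieces instead of five.
\end{abstract}

\section{Introduction}

How should a seller allocate and price several items so as to maximize expected
revenue when the buyers' valuations are private? \citet{myerson} answered this
question for one item. With more items, optimal truthful auctions are known only
in special cases, and it is natural to search for them by computer
\citep{conitzer}. In \emph{differentiable economics}, the auction is encoded as a
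neural network and trained by gradient ascent. Two basic examples are
\emph{RochetNet} \citep{dutting}, for a single buyer, and the \emph{affine
maximizer auctions} (AMAs) of \citet{curry}, for several buyers. In both, the
network is a menu, and each hidden neuron stores one option.

\paragraph{Mode connectivity}
\citet{garipov} and \citet{draxler} observed that independently trained networks
tend to be joined by simple curves of almost equally good networks. For
prediction problems, this was explained through large width \citep{nguyen} and
through stability under dropout \citep{kuditipudi}. \citet{htv} established the
phenomenon for auctions. They showed that two menus are joined by five line
segments, with a revenue loss of at most $\eps$, in two situations: when both are
\emph{$\eps$-reducible}, meaning that few of their options are commonly used, and
when the number of options is large. For $n$ items and $m$ buyers, ``large'' means
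at least $\lceil 4/\eps^2\rceil^{2n}$ for RochetNet, and at least
$\lceil 16m^3/\eps^2\rceil^{2mn}$ for AMAs with unit weights and
$\eps\le 1/4$. These are their Theorems 9, 10, 13 and~14.\footnote{Statement
numbers and comparisons of proofs refer to the conference version,
arXiv:2305.11005.}

\subsection{Our contributions}

We prove all four theorems from first principles. No outside result is used.

\paragraph{Reducible menus}
The original proof first prices the rarely used options out of the menu and then
connects the two resulting menus. Theorem~\ref{thm:reducible} shows that the
first stage can be omitted. What remains is three line segments, all handled by
one observation: an index that is optimal at both ends of a segment is optimal
along it (Lemma~\ref{lem:segment}).

\paragraph{Large menus}
The main simplification is here. The original proof rounds the allocations and
discounts the prices to obtain reducible menus. It tracks how the selected option
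changes during the rounding, which for AMAs takes a separate and considerably
longer calculation. It then uses a bijection to assign a neuron to every
\emph{pair} of surviving options.

We assign a neuron to every point of a grid of \emph{valuations}, and copy into
it the option that is best at that point. The two menus then have a common optimal
index at each grid point, so a straight line between them interpolates their
welfare functions on the grid (Proposition~\ref{prop:finite}). To pass from
welfare to revenue, we bound the payment from below by a fixed \emph{linear}
combination of $m+2$ values of the welfare function (Lemma~\ref{lem:discount}).
Thus we never have to find out which option is selected between grid points, and
several buyers are no harder than one. Since pairs of options are not enumerated,
the exponent is halved: Theorem~\ref{thm:large} needs only
$(3\lceil 4m^3/\eps^2\rceil+3)^{mn}$ regular options. Like the original
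guarantee, ours holds for each valuation profile separately.

\paragraph{Relation to previous results}
The closest work is that of \citet{htv}, and we know of no other proof of their
theorems. We keep their plan of discounting, copying options, and interpolating.
Lemma~\ref{lem:segment} isolates the computation behind their Propositions 7
and~8, and the indexing in Theorem~\ref{thm:reducible} is essentially the first
case of their Lemma~6. Routing a curve through spare neurons appears in
\citet{kuditipudi}, and Proposition~\ref{prop:finite} is an auction analogue of
the result of \citet{nguyen} on layers that are wider than the training set. The
proportional discount is a standard device \citep{balcan,dughmi}, which
\citet{madarasz} combine with a finite approximation of the type space. That
revenue is linear in the buyer's utility function is classical
\citep{rochetchone}; \citet{zhong} uses this fact together with a discount to
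smooth a menu. Lemma~\ref{lem:discount} is a finite-difference form of these
ideas. What we add is the alignment of two menus on a grid of valuations, and the
resulting short route to the theorems.

\section{Auction Settings}

There are $m$ buyers and $n$ items. A \emph{profile} is a matrix
$v\in\R_{\ge0}^{m\times n}$ whose rows, the buyers' additive valuations, satisfy
$\|v_i\|_1\le1$. Let $V$ be the set of profiles and let $F$ be an arbitrary
distribution on $V$. We write $v_{-i}\in V$ for $v$ with row $i$ replaced by
zeros. An \emph{allocation} is a matrix $x\in[0,1]^{m\times n}$ with column sums
at most one, and $\ip vx=\sum_{i,j}v_{ij}x_{ij}$.

\subsection{Affine Maximizer Auctions}

As in \citet{htv}, all buyers have weight one. An \emph{option} $(x,\beta)$
consists of an allocation and a \emph{boost} $\beta\in\R$. A \emph{menu} $M$ is a
list of options $M^{(k)}=(x^{(k)},\beta^{(k)})$ indexed by
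$k\in\K=\{0,1,\dots,K\}$. The \emph{default} option is $M^{(0)}=(\mathbf 0,0)$,
and the other $K$ options are \emph{regular}. The \emph{welfare function} of $M$
is
\[
 W_M(v)=\max_{k\in\K}\;\ip v{x^{(k)}}+\beta^{(k)} .
\]
It is nondecreasing and $1$-Lipschitz in the entrywise $\ell_1$-norm, because
allocations have entries in $[0,1]$.

An index attaining the maximum is \emph{optimal} at $v$. It is \emph{active} at
$v$ if, among the optimal indices, it has the largest $\ip v{x^{(k)}}$. The
auction implements an active option $(x,\beta)$ and charges buyer $i$ the VCG
price $W_M(v_{-i})-W_M(v)+\ip{v_i}{x_i}$. The total payment is therefore
\begin{equation}\label{eq:payment}
 R_M(v)=\ip vx-\sum_{i=1}^m\bigl(W_M(v)-W_M(v_{-i})\bigr),
\end{equation}
and our choice of active option breaks ties in the seller's favor. Since
$W_M(v)-\ip{v_i}{x_i}\le W_M(v_{-i})\le W_M(v)$, each price lies in $[0,1]$, and
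so $0\le R_M(v)\le m$. The \emph{revenue} is
$\rev M=\mathbb E_{v\sim F}[R_M(v)]$.

\subsection{Single Buyer Auctions: RochetNet}

In RochetNet, one buyer picks a utility-maximizing option from a menu of
allocations with prices $p^{(k)}\ge0$, preferring the higher price in a tie. This
is the case $m=1$, $\beta^{(k)}=-p^{(k)}$. Indeed, the default option is then
optimal at $v_{-1}=\mathbf 0$, so $W_M(v_{-1})=0$ and \eqref{eq:payment} is the
price of the chosen option.

Our curves only copy options, take convex combinations, and multiply boosts by
factors in $[0,1]$. These operations keep boosts nonpositive. Hence everything we
prove for AMAs also holds within the class of RochetNet menus.

\subsection{Mode Connectivity}

Throughout, all menus have the same index set $\K$, and convex combinations of
menus are taken index by index.

\begin{definition}
Menus $M_1$ and $M_2$ are \emph{$\eps$-mode-connected} if they are joined by a
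continuous curve of menus, each with revenue at least
$\min\{\rev{M_1},\rev{M_2}\}-\eps$.
\end{definition}

Both of our theorems rest on the following lemma. Call two menus \emph{aligned}
at $v$ if some index is active at $v$ in both and, for each buyer $i$, some index
is optimal at $v_{-i}$ in both.

\begin{lemma}\label{lem:segment}
Let $N=(1-t)A+tB$ for menus $A,B$ and $t\in[0,1]$, and let $v\in V$.
\begin{enumerate}
\item[(i)] $W_N(v)\le(1-t)W_A(v)+tW_B(v)$. If an index is optimal at $v$ in both
$A$ and $B$, then it is optimal at $v$ in $N$, and equality holds.
\item[(ii)] If $A$ and $B$ are aligned at $v$, then
$R_N(v)\ge(1-t)R_A(v)+tR_B(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $\ip v{x^{(k)}}+\beta^{(k)}$ of an index in $N$ is the convex
combination of its values in $A$ and $B$, which gives (i). For (ii), evaluate the
right side of \eqref{eq:payment} for $N$ at the common active index. By (i), this
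index is optimal in $N$, and the result is $(1-t)R_A(v)+tR_B(v)$. An active index
of $N$ yields at least as much.
\end{proof}

\section{Mode Connectivity for Reducible Menus}

\begin{definition}
A menu is \emph{$\eps$-reducible} if there is a set $\K'\subseteq\K$ with
$0\in\K'$ and $|\K'|\le\sqrt{K+1}$ such that, with probability at least
$1-\eps/m$, the set $\K'$ contains an index active at $v$ and, for each $i$, an
index optimal at $v_{-i}$.
\end{definition}

For RochetNet, the condition on $v_{-1}$ is met by the index $0$. Thus the
definition covers both notions of reducibility in \citet{htv}.

\begin{theorem}\label{thm:reducible}
For every $\eps\ge0$, any two $\eps$-reducible menus $M_1,M_2$ are
$\eps$-mode-connected by a curve with three linear pieces.
\end{theorem}

\begin{proof}
Let $\K_1,\K_2$ be the sets given by reducibility. For $k\in\K_1$ put $f(k)=k$,
and for $k\in\K_2\setminus\K_1$ put $f(k)=0$. Define $g$ symmetrically. Then
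$(f,g)$ maps $\K_1\cup\K_2$ injectively into $\K_1\times\K_2$. As
$|\K_1\times\K_2|\le|\K|$, it extends to a surjection
$(f,g)\colon\K\to\K_1\times\K_2$. Define
\[
 \widehat M_1^{(k)}=M_1^{(f(k))},\qquad \widehat M_2^{(k)}=M_2^{(g(k))},
\]
and take the curve $M_1\to\widehat M_1\to\widehat M_2\to M_2$.

The menu $\widehat M_1$ contains only options of $M_1$, and those indexed by
$\K_1$ stay in place. So, with probability at least $1-\eps/m$, these two menus
are aligned at $v$ and collect the same payment. At such profiles nothing is lost
along the first piece, by Lemma~\ref{lem:segment}(ii), and at other profiles at
most $m$ is lost. Hence the revenue is at least $\rev{M_1}-\eps$ on the first
piece, including at $\widehat M_1$. The last piece is symmetric.

At any profile, let $k$ be active in $\widehat M_1$ and $\ell$ in $\widehat M_2$.
An index that $(f,g)$ maps to $(f(k),g(\ell))$ is then active in both. Thus
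$\widehat M_1$ and $\widehat M_2$ are aligned everywhere. By
Lemma~\ref{lem:segment}(ii), the revenue on the middle piece is at least
$\min\{\rev{\widehat M_1},\rev{\widehat M_2}\}$.
\end{proof}

\section{Mode Connectivity for Large Menus}

This section is independent of the previous one. We first connect two menus so
that their welfare functions are interpolated exactly on a given finite set.

\begin{proposition}\label{prop:finite}
Let $T\subseteq V$ be finite and let $K\ge3|T|$. Any two menus $A,B$ are joined by
a curve with three linear pieces such that, for each menu $N$ on it, there is
$t\in[0,1]$ with
\[
 W_N\le(1-t)W_A+tW_B\quad\text{on $V$, with equality on $T$.}
\]
\end{proposition}

\begin{proof}
For each $w\in T$, choose indices $a(w)$ and $b(w)$ that are optimal at $w$ in $A$
and $B$, respectively. This uses at most $2|T|$ indices, so we can give each
$w\in T$ its own unused index $s(w)\in\{1,\dots,K\}$. Obtain $\widehat A$ from $A$
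by copying option $a(w)$ to position $s(w)$ for every $w$. Obtain $\widehat B$
from $B$ in the same way, using $b(w)$. Then $W_{\widehat A}\le W_A$ and
$W_{\widehat B}\le W_B$, with equality on $T$. In the curve
\[
 A\;\xrightarrow{\ a(w)\ }\;\widehat A\;\xrightarrow{\ s(w)\ }\;\widehat B
 \;\xrightarrow{\ b(w)\ }\;B,
\]
the index above each piece is optimal at $w$ at both of its ends. Now apply
Lemma~\ref{lem:segment}(i), taking $t=0$ throughout the first piece and $t=1$
throughout the last.
\end{proof}

A small change in welfare can cause a large change in payment, because the term
$\ip vx$ in \eqref{eq:payment} is a directional derivative of $W_M$. We replace it
by a difference quotient. For $0<\delta<1$ and any function $W\colon V\to\R$, let
\[
 L_\delta(W,v)=\frac{W(v)-W((1-\delta)v)}{\delta}
 -\sum_{i=1}^m\bigl(W(v)-W(v_{-i})\bigr).
\]
This expression is linear in $W$. It never exceeds the payment, and after a small
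discount it nearly recovers the original payment. To state this, let $M^\delta$ be
the menu $M$ with all boosts multiplied by $1-\delta$.

\begin{lemma}\label{lem:discount}
For every menu $M$, every $v\in V$ and every $0<\delta<1$,
\[
 \text{(i)}\quad R_M(v)\ge L_\delta(W_M,v),\qquad\qquad
 \text{(ii)}\quad L_\delta(W_{M^\delta},v)\ge R_M(v)-m^2\delta .
\]
\end{lemma}

\begin{proof}
Write $W=W_M$, $W'=W_{M^\delta}$ and $u=(1-\delta)v$, and let $(x,\beta)$ be
active at $v$ in $M$. Evaluating this option at $u$ gives
$W(u)\ge W(v)-\delta\ip vx$, which proves (i).

For (ii), note that $W'(u)=(1-\delta)W(v)$ and
$W'(u_{-i})=(1-\delta)W(v_{-i})$, since valuations and boosts are scaled alike.
Therefore
\begin{align*}
 W'(v)-W'(u)&\ge\ip vx+(1-\delta)\beta-(1-\delta)W(v)=\delta\ip vx,\\
 W'(v)-W'(v_{-i})&\le\delta m+W'(u)-W'(u_{-i})\le\delta m+W(v)-W(v_{-i}).
\end{align*}
The second line uses that $W$ and $W'$ are nondecreasing, that $W'$ is
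$1$-Lipschitz, and that $\|v-u\|_1\le\delta m$. Substitute both lines into
$L_\delta(W',v)$ and compare with \eqref{eq:payment}.
\end{proof}

\begin{theorem}\label{thm:large}
Let $0<\eps<1$, $q=\lceil4m^3/\eps^2\rceil$ and $K\ge(3q+3)^{mn}$. Any two menus
$M_1,M_2$ are joined by a curve with five linear pieces such that, for each menu
$N$ on it, there is $t\in[0,1]$ with
\begin{equation}\label{eq:goal}
 R_N(v)\ge(1-t)R_{M_1}(v)+tR_{M_2}(v)-\eps\qquad\text{for all }v\in V.
\end{equation}
In particular, $M_1$ and $M_2$ are $\eps$-mode-connected for every distribution
$F$.
\end{theorem}

\begin{proof}
Let $T$ be the set of profiles whose entries are multiples of $1/(nq)$. We have
$n^n/n!\le3^{n-1}$, by induction from $(1+1/n)^n<3$. Hence
\[
 |T|=\binom{nq+n}{n}^{m}\le\Bigl(\frac{n^n(q+1)^n}{n!}\Bigr)^{m}
 \le\frac{(3q+3)^{mn}}{3}\le\frac K3 .
\]
Put $\delta=\eps/(2m^2)$. Our curve runs straight from $M_1$ to $A=M_1^\delta$,
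follows Proposition~\ref{prop:finite} to $B=M_2^\delta$, and runs straight to
$M_2$.

After its starting point, the first piece consists of the menus $M_1^\gamma$ with
$0<\gamma\le\delta$. The two parts of Lemma~\ref{lem:discount} give
$R_{M_1^\gamma}(v)\ge R_{M_1}(v)-m^2\gamma$, so \eqref{eq:goal} holds with $t=0$.
The last piece is symmetric.

Let $N$ lie on one of the three middle pieces. Take $t$ from
Proposition~\ref{prop:finite}, and write $\overline W=(1-t)W_A+tW_B$ and
$D=W_N-\overline W$. Rounding any $v\in V$ down gives $w\in T$ with
$\|v-w\|_1\le m/q$, so $W_N(v)\ge W_N(w)=\overline W(w)\ge\overline W(v)-m/q$.
Thus $-m/q\le D\le0$ on $V$. As $1/\delta\ge m$, it follows that
\[
 L_\delta(D,v)=\Bigl(\frac1\delta-m\Bigr)D(v)+\sum_{i=1}^mD(v_{-i})
 -\frac{D((1-\delta)v)}{\delta}\ge-\frac{m}{q\delta}\ge-\frac\eps2 .
\]
By Lemma~\ref{lem:discount} and the linearity of $L_\delta$,
\begin{align*}
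 R_N(v)\ge L_\delta(W_N,v)
 &=(1-t)L_\delta(W_A,v)+tL_\delta(W_B,v)+L_\delta(D,v)\\
 &\ge(1-t)R_{M_1}(v)+tR_{M_2}(v)-m^2\delta-\eps/2 .
\end{align*}
Since $m^2\delta=\eps/2$, this is \eqref{eq:goal}. Taking expectations gives mode
connectivity.
\end{proof}

Theorem~\ref{thm:large} contains both large-menu theorems of \citet{htv}. Each of
their size assumptions implies $K+1\ge q^{2mn}$. Since $q\ge5$, we have
$q^2>3q+3$, and so $K\ge(3q+3)^{mn}$. The only remaining case is RochetNet with
$\eps\ge1$. There any line segment will do, because payments lie in $[0,1]$.

\section{Conclusion}

Mode connectivity for RochetNet and for AMAs comes down to storing corresponding
options of two menus at the same index. For reducible menus, there is room to do
this for every pair of commonly used options. For large menus, it suffices to do
it once for each point of a grid, and a discount takes care of the profiles in
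between. We have not tried to optimize the resulting menu size. It would be
interesting to know whether it must grow exponentially with the number of items,
and whether the argument extends to AMAs whose weights are also trained.

\end{document}
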